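\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=1.2in,top=1in,right=1.2in,bottom=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mun}{\widehat{\mu}_n}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the fast rate for the\\ smooth adapted Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

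\begin{abstract}
Let $\mun$ be the empirical measure of $n$ independent paths with law $\mu$. Larsson, Park and Wiesel proved that the Gaussian-smoothed adapted Wasserstein distance satisfies $\E[\AW_p^{(\sigma)}(\mun,\mu)]\lesssim n^{-1/2}$ if $\mu$ is sufficiently subgaussian. We give a short, self-contained proof of their theorem. The two smoothed measures are generated by two ordinary differential equations, which start from the same Gaussian vector and move one time coordinate after another. This yields a bicausal coupling, whose cost is bounded by Gr\"onwall's inequality and a moment estimate for an i.i.d.\ average. The argument also weakens the moment assumption: the required subgaussian exponent grows like the square root of the number of time steps instead of linearly.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mu$ be the law of a stochastic process with $T$ time steps and values in $\R^d$, that is, a Borel probability measure on $(\R^d)^T$. Given i.i.d.\ paths $Y^{(1)},\dots,Y^{(n)}$ with law $\mu$, put $\mun:=\frac1n\sum_{j=1}^n\delta_{Y^{(j)}}$. In high dimension, the $p$-Wasserstein distance $\W_p(\mun,\mu)$ can decay as slowly as $n^{-1/(dT)}$ \cite{FG}. The picture changes if both measures are first convolved with $\N_\sigma:=\N(0,\sigma^2\mathrm{I}_{dT})$ for a fixed $\sigma>0$ \cite{GG}: for sufficiently subgaussian $\mu$, the expected distance is then of order at most $n^{-1/2}$ in every dimension \cite{NGK}. This is known as the \emph{fast rate}.

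Larsson, Park and Wiesel \cite{LPW} established the fast rate for the \emph{adapted} Wasserstein distance, which only allows couplings that respect the flow of information. We reprove their theorem, starting from the following observation.

\begin{tcolorbox}
The measure $\mu\ast\N_\sigma$ is the image of $\N_\sigma$ under the flow of an explicit block-triangular vector field. Running the flows for $\mu$ and $\mun$ from the same starting point gives a bicausal coupling whose $L^p$-cost is of order $n^{-1/2}$.
\end{tcolorbox}

Sections~\ref{sec:adapted} and~\ref{sec:prior} contain the definitions and earlier results. The theorem is stated in Section~\ref{sec:main}, and the sources of the method are discussed in Section~\ref{sec:flows}.

\subsection{Adapted distances}\label{sec:adapted}

For a path $x=(x_1,\dots,x_T)\in(\R^d)^T$ we write $x_{1:t}:=(x_1,\dots,x_t)$.

\begin{df}[Bicausal coupling]
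A coupling $(X,X')$ of two laws on $(\R^d)^T$ is bicausal if, for every $1\le t<T$, the vector $X'_{1:t}$ is conditionally independent of $X$ given $X_{1:t}$, and $X_{1:t}$ is conditionally independent of $X'$ given $X'_{1:t}$.
\end{df}

\begin{df}[The smooth adapted Wasserstein distance]
For $1\le p<\infty$, $\sigma>0$ and laws $\mu,\nu$ on $(\R^d)^T$ with finite $p$-th moments, set
\[
\AW_p(\mu,\nu)^p:=\inf\E\Big[\sum_{t=1}^T\abs{X_t-X'_t}^p\Big],
\qquad
\AW_p^{(\sigma)}(\mu,\nu):=\AW_p(\mu\ast\N_\sigma,\nu\ast\N_\sigma),
\]
where the infimum runs over the bicausal couplings $(X,X')$ of $\mu$ and $\nu$.
\end{df}

Unlike $\W_p$, the metric $\AW_p$ makes the values of optimal stopping problems continuous \cite{BBBE}. The price is that, without smoothing, $\AW_p(\mun,\mu)$ need not even tend to zero \cite{BBBW}.

\subsection{Prior results for the smooth adapted Wasserstein distance}\label{sec:prior}

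\begin{enumerate}[label=(\arabic*)]
\item \textbf{Slow rate.} For compactly supported $\mu$, Hou \cite{Hou} obtains the rate $n^{-1/2}$ when $p=1$. For such $\mu$ and general $p$, the bounds of \cite{BLPW} give the rate $n^{-1/(2p)+\varepsilon}$ for every $\varepsilon>0$.

\item \textbf{Fast rate.} Let $1<p<\infty$ and $T\ge2$. By \cite[Theorem~4]{LPW}, $\E[\AW_p^{(\sigma)}(\mun,\mu)]\le Cn^{-1/2}$ whenever
\begin{equation}\label{eq:LPW}
\int e^{q\abs{y}^2/(2\sigma^2)}\mu(dy)<\infty\quad\text{for some } q>8p(2p-1)(T+9).
\end{equation}
The proof first shows, through dual Sobolev norms and Poincar\'e inequalities, that the kernels of $\mu\ast\N_\sigma$ are locally Lipschitz. It then runs a backward induction based on dynamic programming and bounds the resulting suprema by empirical process theory. A two-point measure shows that the rate cannot be improved \cite[Appendix~B]{LPW}.

\item \textbf{Distributional limit.} Wang \cite{Wang} identifies the weak limit of $\sqrt n\,\AW_p^{(\sigma)}(\mun,\mu)$. For compactly supported $\mu$ the first and $p$-th moments converge as well, which gives another proof of the fast rate in that case. That argument involves conditional Poincar\'e inequalities and Lipschitz kernels. The main theorems of \cite{Wang} for unbounded support require either $d=1$ or a density comparable to a strongly log-concave one.
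\end{enumerate}

\subsection{Main result}\label{sec:main}

\begin{thm}[Fast rate]\label{thm:main}
Let $1\le p<\infty$, $\sigma>0$ and $d,T\ge1$. Let $\mu$ be a probability measure on $(\R^d)^T$ with
\[
M:=\int e^{q\abs{y}^2/(2\sigma^2)}\mu(dy)<\infty\quad\text{for some } q\ge\max\big\{16p^2,\,7\sqrt{pT}\big\}.
\]
Then there is a constant $C$, depending only on $p,q,d,T$ and $M$, such that for all $n\ge1$,
\[
\E\big[\AW_p^{(\sigma)}(\mun,\mu)\big]\le\E\big[\AW_p^{(\sigma)}(\mun,\mu)^p\big]^{1/p}\le\frac{C\sigma}{\sqrt n}.
\]
\end{thm}

\begin{rmk}[Comparison of the moment assumptions]
Since $8p(2p-1)(T+9)\ge8p^2(T+9)\ge\max\{16p^2,7\sqrt{pT}\}$, every $q$ allowed in \eqref{eq:LPW} is allowed here. Thus Theorem~\ref{thm:main} contains \cite[Theorem~4]{LPW}, including the stated dependence of the constant. It also covers the refined condition $q>\inf_\beta q^*(p,T,\beta)$ of \cite{LPW}, which forces $q>16p^2$ and $q>8p(T-1)$, and hence $q^2>64pT$ for $T\ge2$. We do not claim that our threshold is optimal.
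\end{rmk}

The proof uses no regularity of kernels, no dynamic programming, no functional inequalities and no suprema of empirical processes. Beyond basic facts about ordinary differential equations, the only result it quotes is the Marcinkiewicz--Zygmund inequality.

\subsection{Related flow constructions}\label{sec:flows}

The ingredients of the proof are known in other settings. For $T=1$, our flow is a reparametrization of the heat flow map of Kim and Milman \cite{KM}. Mikulincer and Shenfeld \cite{MS} bound the Lipschitz constant of this map for Gaussian mixtures by a covariance estimate, of which Lemma~\ref{lem:field} is a variant. Taking a conditional expectation as the velocity is the basic device of flow matching \cite{AV,Lipman}, and its empirical version generates a kernel density estimator \cite{KT}. Comparing two such flows by Gr\"onwall's inequality is standard \cite{BDD}. The closest argument we know is that of Chewi, Pooladian and Zhang \cite{CPZ}, who also use the regularity of only one field and evaluate the error along the other flow. The estimate in Step~3 is of the kind used for self-normalized importance sampling \cite{APSS}.

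Triangular maps are a familiar source of bicausal couplings, the Knothe--Rosenblatt map being the main example \cite{BBLZ}. Block-triangular flows appear in \cite{Wang}, where they transport small perturbations of $\mu\ast\N_\sigma$, and conditional flows are applied recursively to Markov processes in \cite{KNRS}. What we add is the observation that the heat flow construction, carried out one time coordinate after another, reduces the fast rate for $\AW_p^{(\sigma)}$ to two elementary moment bounds.

\subsection{Notation and preparations}\label{sec:notation}

We write $\abs{\cdot}$ for the Euclidean norm, $\norm{\cdot}_{\mathrm{op}}$ for the operator norm, $\norm{\xi}_r:=\E[\abs{\xi}^r]^{1/r}$, and $\varphi$ for the standard Gaussian density on $(\R^d)^T$. The random vectors $Z\sim\N_1$ and $Y\sim\mu$ are independent of each other and of the sample. The letter $C$ denotes constants that depend only on $p,q,d,T,M$.

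The map $y\mapsto y/\sigma$ preserves bicausality, sends $\N_\sigma$ to $\N_1$ and divides $\AW_p$ by $\sigma$. We therefore assume from now on that $\sigma=1$, so that $M=\E[e^{q\abs{Y}^2/2}]$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline of the proof}

\textbf{Step 1:} We pass from $Z$ to $Y+Z$ by adding $Y_1$ gradually, then $Y_2$, and so on. The resulting curve of laws is generated by a vector field $b^\mu$ whose flow is block triangular. The flows of $b^\mu$ and $b^{\mun}$, both started at $Z$, are therefore coupled bicausally.

\textbf{Step 2:} Gr\"onwall's inequality bounds the distance between the two flows in terms of $b^{\mun}-b^\mu$. Only the derivative of the deterministic field $b^\mu$ enters.

\textbf{Step 3:} Up to a normalizing factor, $b^{\mun}-b^\mu$ is an average of $n$ centered i.i.d.\ vectors, so it is of order $n^{-1/2}$.

\subsection{Step 1: A bicausal coupling from a flow}\label{sec:step1}

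For $t\in\{1,\dots,T\}$ and $s\in[t-1,t]$, define diagonal matrices $D_s$ and $\dot D_s$ by
\[
D_sy:=(y_1,\dots,y_{t-1},(s-t+1)y_t,0,\dots,0),\qquad \dot D_sy:=(0,\dots,0,y_t,0,\dots,0).
\]
Then $D_0=0$, $D_T=\mathrm I$, and both matrices have operator norm at most one. The derivative $\dot D_s$ is ambiguous at integer $s$, which plays no role. Put
\[
w_s(x,y):=\frac{\varphi(x-D_sy)}{\varphi(x)}=\exp\Big(x\cdot D_sy-\tfrac12\abs{D_sy}^2\Big).
\]
Throughout this step, $\nu$ is a probability measure on $(\R^d)^T$ with $M_\nu:=\int e^{q\abs{y}^2/2}\nu(dy)<\infty$. Both $\mu$ and $\mun$ qualify. Define
\begin{equation}\label{eq:field}
L^\nu_s(x):=\int w_s(x,y)\,\nu(dy),\qquad
b^\nu_s(x):=\frac{1}{L^\nu_s(x)}\int\dot D_sy\;w_s(x,y)\,\nu(dy).
\end{equation}
For instance, $L^\mu_s\varphi$ is the density of $D_sY+Z$, and $b^\mu_s(x)=\E[\dot D_sY\mid D_sY+Z=x]$. Every derivative of $w$ in $(s,x)$ is bounded by a polynomial in $\abs x,\abs y$ times $e^{\abs x\abs y}$. We may thus differentiate under the integrals, and $L^\nu$ and $b^\nu$ are smooth on each strip $[t-1,t]\times(\R^d)^T$.

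\begin{prop}[Triangular flow]\label{prop:flow}
For every $z\in(\R^d)^T$, the equation
\[
\Phi^\nu_s(z)=z+\int_0^sb^\nu_r(\Phi^\nu_r(z))\,dr,\qquad 0\le s\le T,
\]
has a unique solution. Moreover:
\begin{enumerate}[label=(\alph*)]
\item\label{it:law} $\Phi^\nu_s(Z)$ has density $L^\nu_s\varphi$. In particular, $\Phi^\nu_T(Z)\sim\nu\ast\N_1$.
\item\label{it:bc} The coupling $(\Phi^\mu_T(Z),\Phi^\nu_T(Z))$ is bicausal.
\end{enumerate}
\end{prop}

We first bound the field and its derivative.

\begin{lem}\label{lem:field}
There is a constant $K$, depending only on $q$ and $M_\nu$, such that for all $s$ and $x$,
\[
\max\big\{\abs{b^\nu_s(x)}^2,\ \norm{\nabla b^\nu_s(x)}_{\mathrm{op}}\big\}\le K+\frac{5\abs x^2}{q^2}.
\]
\end{lem}

\begin{proof}
Consider the probability measure $\pi(dy):=w_s(x,y)\nu(dy)/L^\nu_s(x)$. Let $\Sigma$ be its covariance matrix and $V:=\int\abs y^2\pi(dy)$. Then $b^\nu_s(x)=\int\dot D_sy\,\pi(dy)$. Since $\nabla_xw_s(x,y)=w_s(x,y)D_sy$, the quotient rule gives $\nabla b^\nu_s(x)=\dot D_s\Sigma D_s$. As $\norm{\Sigma}_{\mathrm{op}}\le\tr\Sigma\le V$, both quantities in the lemma are at most $V$.

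To bound $V$, we use
\[
-\abs x\abs y-\tfrac12\abs y^2\le\log w_s(x,y)\le\abs x\abs y\le\frac{\abs x^2}{q}+\frac{q\abs y^2}{4}.
\]
Let $v:=\int\abs y^2\nu(dy)\le\frac2q\log M_\nu$. The lower bound and Jensen's inequality give $\log L^\nu_s(x)\ge-\abs x\sqrt v-v/2$. Jensen's inequality and the upper bound then give
\[
\frac{qV}{4}\le\log\int e^{q\abs y^2/4}\pi(dy)\le\log M_\nu+\frac{\abs x^2}{q}+\abs x\sqrt v+\frac v2.
\]
Multiply by $4/q$ and use $4\abs x\sqrt v/q\le\abs x^2/q^2+4v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
On each strip the field is smooth, and it has linear growth by Lemma~\ref{lem:field}. Hence the equation can be solved uniquely, forward and backward in time, and each $\Phi_s:=\Phi^\nu_s$ is a diffeomorphism.

\ref{it:law}: Let $\rho_s(x):=L^\nu_s(x)\varphi(x)=\int\varphi(x-D_sy)\nu(dy)$. For non-integer $s$,
\[
\partial_s\rho_s(x)=-\dv\int\dot D_sy\;\varphi(x-D_sy)\,\nu(dy)=-\dv(\rho_sb^\nu_s)(x).
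\]
By Liouville's formula, $J_s:=\det\nabla\Phi_s$ satisfies $\partial_sJ_s=(\dv b^\nu_s)(\Phi_s)J_s$. Therefore
\[
\partial_s\big[\rho_s(\Phi_s)J_s\big]=\big(\partial_s\rho_s+\dv(\rho_sb^\nu_s)\big)(\Phi_s)\,J_s=0.
\]
By continuity in $s$ we get $\rho_s(\Phi_s)J_s=\rho_0=\varphi$, and the claim follows by a change of variables.

\ref{it:bc}: Fix $t$. For $s<t$, the vector $b^\nu_s(x)$ depends only on $x_{1:t}$, because $w_s(x,y)$ does. For $s>t$, its first $t$ blocks vanish. So $\Phi_s(z)_{1:t}$ solves a closed equation on $(\R^d)^t$, again with a piecewise smooth field of linear growth. Consequently $\Phi^\nu_T(z)_{1:t}$ is the image of $z_{1:t}$ under a homeomorphism of $(\R^d)^t$. The same is true for $\mu$. Thus each of $\Phi^\mu_T(Z)_{1:t}$ and $\Phi^\nu_T(Z)_{1:t}$ is a continuous function of the other, and the required conditional independences hold trivially.
\end{proof}

\subsection{Step 2: A Gr\"onwall estimate for \texorpdfstring{$\AW_p$}{AWp}}\label{sec:step2}

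We abbreviate $b:=b^\mu$, $\widehat b:=b^{\mun}$, $\widehat L:=L^{\mun}$ and set
\[
U_s:=\Phi^\mu_s(Z),\qquad\widehat U_s:=\Phi^{\mun}_s(Z),\qquad
e_s:=\abs{\widehat b_s(\widehat U_s)-b_s(\widehat U_s)}.
\]
These are jointly measurable in $s$, $Z$ and the sample, since solutions depend continuously on parameters. By Proposition~\ref{prop:flow}\ref{it:law}, the conditional density of $\widehat U_s$ given the sample is $\widehat L_s\varphi$. Since $\E[\widehat L_s(x)]=L^\mu_s(x)$, it follows that, unconditionally,
\begin{equation}\label{eq:samelaw}
U_s\text{ and }\widehat U_s\text{ both have the law of }D_sY+Z.
\end{equation}

\begin{lem}\label{lem:gronwall}
We have $\displaystyle\norm{\AW_p^{(1)}(\mun,\mu)}_p\le C\int_0^T\norm{e_s}_{2p}\,ds$.
\end{lem}

\begin{proof}
Given the sample, $(U_T,\widehat U_T)$ is a bicausal coupling of $\mu\ast\N_1$ and $\mun\ast\N_1$. Hence
\[
\E\big[\AW_p^{(1)}(\mun,\mu)^p\big]\le T\,\E\big[\abs{U_T-\widehat U_T}^p\big].
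\]
By Lemma~\ref{lem:field} with $\nu=\mu$, the field $b_s$ is Lipschitz on the segment from $U_s$ to $\widehat U_s$ with constant
\[
\ell_s:=K+5q^{-2}\max\big\{\abs{U_s}^2,\abs{\widehat U_s}^2\big\}.
\]
So $\abs{U_s-\widehat U_s}\le\int_0^s(\ell_r\abs{U_r-\widehat U_r}+e_r)\,dr$, and Gr\"onwall's inequality gives
\[
\abs{U_T-\widehat U_T}\le A\int_0^Te_s\,ds,\qquad A:=\exp\Big(\int_0^T\ell_s\,ds\Big).
\]
By the Cauchy--Schwarz and Minkowski inequalities, it remains to show that $\norm A_{2p}\le C$. Let $\theta:=20pT/q^2$. The assumption on $q$ gives $\theta\le20/49<1/2\le q/2$. Using Jensen's inequality in $s$, then \eqref{eq:samelaw} and $\abs{D_sY+Z}^2\le2\abs Y^2+2\abs Z^2$, we obtain
\[
\E[A^{2p}]\le\frac1T\int_0^T\E\big[e^{2pT\ell_s}\big]\,ds
\le2e^{2pTK}\,\E\big[e^{\theta\abs Y^2}\big]\,\E\big[e^{\theta\abs Z^2}\big]
\le2e^{2pTK}M(1-2\theta)^{-dT/2}.\qedhere
\]
\end{proof}

\subsection{Step 3: Completion of the proof via a moment inequality}\label{sec:step3}

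We use the following standard form of the Marcinkiewicz--Zygmund inequality. It is the scalar statement \cite[Section~10.3]{CT} applied to each coordinate.

\begin{prop}[Marcinkiewicz--Zygmund]\label{prop:MZ}
Let $r\ge2$ and let $\xi_1,\dots,\xi_n$ be i.i.d.\ centered random vectors in $\R^N$. Then $\E[\abs{\frac1n\sum_{j=1}^n\xi_j}^r]\le c\,n^{-r/2}\,\E[\abs{\xi_1}^r]$, where $c$ depends only on $r$ and $N$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality in the theorem is Jensen's. For the second, by Lemma~\ref{lem:gronwall} it suffices to show that $\E[e_s^{2p}]\le Cn^{-p}$ for every $s$. By \eqref{eq:field},
\[
\widehat b_s(x)-b_s(x)=\frac{G(x)}{\widehat L_s(x)},\qquad
G(x):=\frac1n\sum_{j=1}^n\big(\dot D_sY^{(j)}-b_s(x)\big)\,w_s(x,Y^{(j)}).
\]
For fixed $x$ the summands are i.i.d., and they are centered by the definition of $b_s(x)$. Since $\widehat U_s$ has conditional density $\widehat L_s\varphi$, the Cauchy--Schwarz inequality gives
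\begin{equation}\label{eq:split}
\E[e_s^{2p}]=\E\big[\abs{G(Z)}^{2p}\,\widehat L_s(Z)^{1-2p}\big]
\le\E\big[\abs{G(Z)}^{4p}\big]^{1/2}\,\E\big[\widehat L_s(Z)^{2-4p}\big]^{1/2}.
\end{equation}
Both factors are controlled by the Gaussian moment generating function. For every real $m$ with $m(m-1)\le q$, it yields
\begin{equation}\label{eq:mgf}
\E\big[w_s(Z,Y)^m\big]=\E\big[e^{m(m-1)\abs{D_sY}^2/2}\big]\le M.
\end{equation}
As $q\ge16p^2$, we may take $m=2-4p$ and $m=4p+\frac12$.

For the second factor in \eqref{eq:split}, recall that $\widehat L_s(Z)=\frac1n\sum_jw_s(Z,Y^{(j)})$. The convexity of $u\mapsto u^{2-4p}$ on $(0,\infty)$ and \eqref{eq:mgf} give
\[
\E\big[\widehat L_s(Z)^{2-4p}\big]\le\E\big[w_s(Z,Y)^{2-4p}\big]\le M.
\]
For the first factor, apply Proposition~\ref{prop:MZ} conditionally on $Z$, and then H\"older's inequality:
\[
\norm{G(Z)}_{4p}\le\frac{C}{\sqrt n}\,\norm{(\dot D_sY-b_s(Z))\,w_s(Z,Y)}_{4p}
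\le\frac{C}{\sqrt n}\,\norm{\dot D_sY-b_s(Z)}_{4p(8p+1)}\,\norm{w_s(Z,Y)}_{4p+1/2}.
\]
By Lemma~\ref{lem:field} we have $\abs{\dot D_sY-b_s(Z)}\le C(1+\abs Y+\abs Z)$, so the first norm on the right is at most $C$. The second is at most $C$ by \eqref{eq:mgf}. Hence \eqref{eq:split} is at most $Cn^{-p}$, which proves the theorem.
\end{proof}

\end{document}
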